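# Sharp limits on temporal superresolution with bandlimited pulses and finite-time measurements

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how precisely closely spaced incoherent pulses of bandwidth $\Omega$ can be resolved within a time window $2T$. Rudnicki and Linowski showed that one family of measurements retains at most a fraction $\lambda_0(c)$ of the ideal precision, where $c=\Omega T$ and $\lambda_n$ are the prolate eigenvalues. In their model, at small separation, we find the exact fraction retained by the best of all measurements, for any pulse shape and any number of pulses. Its supremum over pulse shapes is $\lambda_0^2$. For two real transform-limited pulses we find the supremum for every $c$; it behaves as $6\lambda_2^2\propto c^{10}$ for small $c$. We also identify the pulse shape of highest absolute precision. In a short window it outperforms all real transform-limited pulses by a factor growing at least as $c^{-8}$.

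## I. Introduction

The Fourier transform relates time to frequency as it relates position to momentum. Quantum superresolution, first developed for imaging [1], has therefore been carried over to the timing of optical pulses [2,3]. For two incoherent sources, the realistic task is to estimate the separation together with the centroid and the relative brightness [4]. Řeháček *et al.* found measurements that reach the quantum limit for all three parameters at small separation [5].

These measurements require an unlimited detection time. Rudnicki and Linowski [6] asked what survives when the signal and the detection modes have bandwidth $\Omega$ and the measurement lasts $2T$. For the scheme of [5], they bounded the quality factor $\mathscr A$, the retained fraction of the ideal precision, by

$$\mathscr A\le\lambda_0(c),\qquad c=\Omega T. \tag{1}$$

They expected the true loss to be larger, because the relevant mode resembles the second prolate function more than the zeroth. They also left open whether pulse shaping can counteract the loss.

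Related work addresses different settings. Folge *et al.* treated the arrival time and carrier frequency of one pulse in a finite window [7]. Kurdziałek studied losses in translation-invariant imaging [8], a symmetry that a window breaks. Jordan *et al.* optimized bandlimited pulses for coherent radar echoes, with no window in the detection model [9].

Here we answer both questions of [6] at leading order in the separation. We obtain:

- the exact quality factor, optimized over all measurements, for any number of pulses of any common bandlimited shape;
- its supremum over all shapes, which is $\lambda_0^2$;
- its supremum for two real transform-limited pulses, for every $c$;
- the shape that maximizes the absolute precision for two pulses, for every $c$.

For small $c$, the bound (1) is about $0.64\,c$, while the sharp bound for transform-limited pulses is about $9.5\times10^{-6}\,c^{10}$.

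Section II collects the required properties of the prolate functions. In Sec. III we optimize the measurement. Section IV contains the sharp bounds, and Sec. V the optimal pulses. Outlooks follow in Sec. VI.

## II. Prolate spheroidal wave functions in the frequency domain

We set $\Omega=1$, so that $T=c$. A pulse $\Psi(t)$ is described by its normalized spectrum $\tilde\Psi\in\mathcal H=L^2(-1,1)$, and it is real when $\tilde\Psi(-\omega)=\tilde\Psi(\omega)^*$. Polynomials in $\omega$ act on $\mathcal H$ by multiplication.

Let $P$ and $\Xi$ be the projectors onto the band and onto the window $[-T,T]$. The operator $K=P\Xi P$ acts on $\mathcal H$ with kernel $\sin[c(\omega-\omega')]/[\pi(\omega-\omega')]$. Its orthonormal eigenfunctions $\varphi_n$ are, up to phases, the spectra of the prolate spheroidal wave functions (PSWFs).

We use the following standard facts [10,11]. The eigenvalues obey $1>\lambda_0>\lambda_1>\dots>0$. The $\varphi_n$ are real and entire, with parity $(-1)^n$, and $\varphi_0>0$ on $[-1,1]$. They satisfy

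$$[(1-\omega^2)\varphi_n']'+(\chi_n-c^2\omega^2)\varphi_n=0,\qquad \chi_0<\chi_1<\dots, \tag{2}$$

$$\partial_c\lambda_n=\frac{2}{c}\,\lambda_n\varphi_n(1)^2. \tag{3}$$

As $c\to0$, each $\varphi_n$ tends uniformly to the normalized Legendre polynomial, so $\varphi_n(1)^2\to n+\frac12$. In the same limit $\lambda_n$ scales as $c^{2n+1}$, with

$$\lambda_0\sim\frac{2c}{\pi},\qquad \lambda_2\sim\frac{8c^5}{2025\pi}. \tag{4}$$

For $c\le1$ and $n\ge1$, one has $\lambda_n\le c^{2n+1}$ and $\varphi_n(1)^2\le n+\frac12$.

The polar decomposition reads $\Xi P=UK^{1/2}$, with $U$ an isometry, and gives $K^{1/2}h=PUh$. Thus $K^{1/2}h$ is the in-band spectrum of a function of norm $\|h\|$ supported in the window, and it extends to an entire function. Its expansion in the $\varphi_n$ converges uniformly on the band, because $\sum_n\lambda_n\varphi_n(\omega)^2=c/\pi$.

One more property will be essential. For every $n\ge1$,

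$$\frac{|\varphi_n(\omega)|}{\varphi_0(\omega)}<r_n:=\frac{|\varphi_n(1)|}{\varphi_0(1)},\qquad |\omega|<1. \tag{5}$$

To prove it, we first note that (2) gives

$$(1-\omega^2)\varphi_0'(\omega)=\int_0^\omega(c^2x^2-\chi_0)\varphi_0(x)\,dx .$$

The integral vanishes at $\omega=0$ and $\omega=1$, and its integrand can change sign only from negative to positive. Hence $\varphi_0$ decreases on $[0,1]$.

The ratio $y=\varphi_n/\varphi_0$ obeys $(py')'+qy=0$, where $p=(1-\omega^2)\varphi_0^2$ and $q=(\chi_n-\chi_0)\varphi_0^2$. Following Sonin's classical argument [12], put $S=y^2+py'^2/q$. Then $S'=-(y'/q)^2(pq)'$. Since $pq$ strictly decreases on $[0,1]$ and $y'$ has isolated zeros, $S$ strictly increases there. Therefore $y(\omega)^2\le S(\omega)<S(1)=y(1)^2$ for $0\le\omega<1$, and parity completes the proof.

## III. Metrology with optimal time- and bandlimited measurements

In the model of [6], the detection operators are $\Xi\Pi_k\Xi$, where the $\Pi_k\ge0$ are bandlimited and $\sum_k\Pi_k\le1$. A further leakage outcome takes the remaining probability. For a bandlimited single-photon state $\varrho$, the probabilities are

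$$p_k=\mathrm{Tr}(\sigma\Pi_k),\qquad \sigma=E^{1/2}\varrho E^{1/2},\qquad E=K^s, \tag{6}$$

with $s=2$. If the $\Pi_k$ need not be bandlimited, the polar decomposition gives the same form with $s=1$. The value $s=0$ describes an ideal experiment.

We treat $s=1$ and $s=2$ together and write $e_n=\lambda_n^s$. Splitting an outcome cannot lower the Fisher information, so we may assume $\sum_k\Pi_k=1$ on $\mathcal H$. The leakage probability is then $1-\mathrm{Tr}\,\sigma$.

A general bound follows at once. The operators $E^{1/2}\Pi_kE^{1/2}/e_0$ and $1-E/e_0$ form a positive operator valued measure (POVM). The experiment (6) amounts to performing this POVM with probability $e_0$, and reporting leakage otherwise or on its last outcome. Every Fisher information matrix therefore obeys $F\le\lambda_0^sF_Q$, where $F_Q$ is the quantum Fisher information matrix of $\varrho$ [13]. This holds for any probe and any parameters.

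Now consider $N\ge2$ incoherent pulses,

$$\varrho=\sum_{i=1}^N\nu_i|\Psi_i\rangle\langle\Psi_i|,\qquad \Psi_i(t)=\Psi(t-\tau\xi_i).$$

The unknown parameters are the distinct numbers $\xi_i$ and the weights $\nu_i>0$, which sum to one. The scale $\tau$ tends to zero with $c$ and $\Psi$ fixed. A fixed offset from the centre of the window can be absorbed into $\Psi$.

Write $\mathbb E[f]=\sum_i\nu_if(\xi_i)$ and $M_l=\mathbb E[\xi^l]$. The moments $M_1,\dots,M_{2N-1}$ are local coordinates on the parameter space, since their Jacobian is a nonzero multiple of a confluent Vandermonde determinant. For a smooth function $z$ of the parameters, let $z'=\partial z/\partial M_{2N-1}$. Define also

$$\Delta=\min_a\mathbb E[a^2],\qquad G_s=\min_R\|E^{1/2}R\tilde\Psi\|^2, \tag{7}$$

where $a$ runs over real monic polynomials of degree $N-1$, and $R$ over complex monic polynomials of degree $N$.

*If $z'\neq0$, the smallest variance per emitted photon of a locally unbiased estimator of $z$, over all measurements* (6), *is*

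$$V_s(z)=\frac{(N!)^2\,\Delta\,z'^2}{4\,G_s\,\tau^{2N}}\,[1+O(\tau)]. \tag{8}$$

*A single measurement attains this value for all such $z$.*

The proof adapts the moment description of Zhou and Jiang [14] and Tsang's use of purifications and orthogonal polynomials [15]. Put

$$u(x)=E^{1/2}e^{-i\omega x}\tilde\Psi=\sum_{n\ge0}x^nu_n .$$

The vectors $u_n$ are linearly independent because $E$ is injective. Let $u_\perp$ be the component of $u_N$ orthogonal to $u_0,\dots,u_{N-1}$, so that $\|u_\perp\|^2=G_s/(N!)^2$.

We begin with the lower bound. Let $q_0,\dots,q_{N-1}$ be the orthonormal polynomials of $\mathbb E$, with positive leading coefficients. The matrix $\sqrt{\nu_i}\,q_j(\xi_i)$ is orthogonal, and so

$$\sigma=\sum_{j<N}|B_j\rangle\langle B_j|,\qquad B_j=\mathbb E[q_j(\xi)u(\tau\xi)]=\sum_{n\ge j}\tau^n\beta_{jn}u_n .$$

The coefficient $\beta_{jn}=\mathbb E[q_j\xi^n]$ depends only on moments of order at most $j+n$. Moreover $\beta_{jj}>0$, and

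$$\beta_{N-1,N-1}=\sqrt\Delta,\qquad \frac{\partial\Delta}{\partial M_{2N-2}}=1,\qquad \frac{\partial\beta_{N-1,N}}{\partial M_{2N-1}}=\frac1{\sqrt\Delta}.$$

Let a dot denote the derivative in the direction $\dot M_{2N-1}=1$, $\dot M_{2N-2}=\kappa\tau$, with the other moments fixed. Then $\dot B_j=O(\tau^{N+1})$ for $j\le N-2$, while

$$\dot B_{N-1}=\frac{\tau^N}{\sqrt\Delta}\Big(u_N+\frac\kappa2u_{N-1}\Big)+O(\tau^{N+1}).$$

Since $\tau^{-j}B_j=\beta_{jj}u_j+O(\tau)$, there are constants $\gamma_j$ such that

$$u_N+\frac\kappa2u_{N-1}=u_\perp+\sum_{j<N}\gamma_j\tau^{-j}B_j+O(\tau).$$

Choose the real number $\kappa$ so that $\mathrm{Re}\,\gamma_{N-1}=0$. The term with $\gamma_{N-1}$ then cancels against its Hermitian conjugate in $\dot\sigma$. For $j\le N-2$, we exchange $\gamma_j|B_j\rangle\langle B_{N-1}|$ with its conjugate. This gives $\dot\sigma=\sum_j|C_j\rangle\langle B_j|+\mathrm{h.c.}$, where

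$$C_{N-1}=\frac{\tau^Nu_\perp}{\sqrt\Delta}+O(\tau^{N+1}),\qquad C_j=\dot B_j+\frac{\gamma_j^*\tau^{N-j}}{\sqrt\Delta}B_{N-1}=O(\tau^{N+1}).$$

By the Cauchy–Schwarz inequality, $\dot p_k^2\le4p_k\sum_j\langle C_j|\Pi_k|C_j\rangle$. Hence, for every POVM,

$$\sum_k\frac{\dot p_k^2}{p_k}\le\frac{4\tau^{2N}\|u_\perp\|^2}{\Delta}\,[1+O(\tau)]. \tag{9}$$

Leakage is absent for $s=0$, and otherwise has probability at least $1-e_0>0$. Its derivative is $O(\tau^{2N-1})$, because the coefficient of $\tau^l$ in $\mathrm{Tr}\,\sigma$ is a constant times $M_l$. It therefore adds only $O(\tau^{4N-2})$ to (9).

As $\dot z=z'+O(\tau)$, the Cramér–Rao inequality yields the lower bound in (8). We have bounded a quantum Fisher information, which is additive, so joint measurements on independent photons cannot do better.

To attain the bound, take $d_0,\dots,d_N$ in the span of $u_0,\dots,u_N$ with $\langle d_j|u_n\rangle=\delta_{jn}$ for $n\le N$. In particular, $\|d_N\|=1/\|u_\perp\|$. For a real polynomial $a=\sum_ja_j\xi^j$ of degree at most $N$, put $d[a]=\sum_ja_j\tau^{-j}d_j$. Then

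$$\langle d[a]|u(\tau\xi)\rangle=a(\xi)+O(\tau),$$

and the same estimate holds after differentiation in $\xi$.

For $l=1,\dots,2N-1$, consider the observables

$$X_l=\tfrac12\big(|d[a_l]\rangle\langle d[b_l]|+\mathrm{h.c.}\big).$$

For $l\le2N-2$, let $a_l$ and $b_l$ be monomials of degree at most $N-1$ with product $\xi^l$. For $l=2N-1$, let $a_l$ be the minimizer in (7) at the true parameter values, and let $b_l=\xi^N$.

The means are $y_l=\mathrm{Tr}(\sigma X_l)=\mathbb E[a_lb_l]+O(\tau)$. The Jacobian $\partial y/\partial M$ is thus lower triangular with unit diagonal, up to $O(\tau)$. Consequently the numbers $\zeta_l=\partial z/\partial y_l$ are bounded, and $\zeta_{2N-1}=z'+O(\tau)$. Evaluating $\mathbb E\|X_lu(\tau\xi)\|^2$ gives $\mathrm{Tr}(\sigma X_l^2)=O(\tau^{2-2N})$ for $l\le2N-2$, and

$$\mathrm{Tr}(\sigma X_{2N-1}^2)=\frac{\Delta}{4\tau^{2N}\|u_\perp\|^2}\,[1+O(\tau)].$$

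Measure each $X_l$ with $l\le2N-2$ with probability $\tau$, and measure $X_{2N-1}$ otherwise. Record the result multiplied by $\zeta_l$ and divided by the probability of the chosen setting. Record zero on leakage. Up to an additive constant, this is a locally unbiased estimator of $z$. The last setting contributes the right-hand side of (8) to its second moment, and the others contribute $O(\tau^{1-2N})$. The measurement does not depend on $z$, which completes the proof.

For two pulses with separation $\tau$, centroid $\tau_0$ and weights $\nu$, $1-\nu$, we have $\xi_1-\xi_2=1$ and $\Delta=\nu(1-\nu)$. The values of $z'$ for $\xi_1-\xi_2$, $(\xi_1+\xi_2)/2$ and $\nu$ are $(1-2\nu)/\Delta$, $1/(2\Delta)$ and $-2$. The optimal variances are therefore

$$\mathrm{Var}\,\tau\sim\frac{(1-2\nu)^2}{\Delta G_s\tau^2},\qquad \mathrm{Var}\,\tau_0\sim\frac1{4\Delta G_s\tau^2},\qquad \mathrm{Var}\,\nu\sim\frac{4\Delta}{G_s\tau^4}, \tag{10}$$

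where the first formula assumes $\nu\ne\frac12$. For $s=0$ these are the limits of [4,5].

Equation (8) shows that all these precisions are reduced by one common factor. The quality factor of the best measurement is exactly

$$\mathscr A=G_s/G_0 . \tag{11}$$

## IV. Sharp limits on temporal superresolution

We now maximize (11) over pulse shapes. The factor is unchanged by rescaling $\tilde\Psi$, so we ignore normalization in this section.

Our tool is a dual form of (7). Call $g=E^{1/2}h$ *admissible* if $\|h\|=1$ and

$$\langle g|\omega^j\tilde\Psi\rangle=0,\qquad j=0,\dots,N-1. \tag{12}$$

For such $g$, the overlap $\langle g|R\tilde\Psi\rangle$ is the same for all monic $R$ of degree $N$. Its modulus is therefore at most $\sqrt{G_s}$. Since $G_0\le\|R\tilde\Psi\|^2$, we obtain

$$\mathscr A\ge\frac{|\langle g|R\tilde\Psi\rangle|^2}{\|R\tilde\Psi\|^2} \tag{13}$$

for every admissible $g$ and every such $R$.

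Conversely, let $R_s$ be the minimizer in (7). The function $g_s=ER_s\tilde\Psi/\sqrt{G_s}$ is admissible, and $\sqrt{G_s}=\langle g_s|R_0\tilde\Psi\rangle$. The Cauchy–Schwarz inequality gives

$$\mathscr A\le\|g_s\|^2 . \tag{14}$$

We first allow arbitrary shapes. *For every $c$ and every $N\ge2$,*

$$\sup_\Psi\mathscr A=\lambda_0^s. \tag{15}$$

*The supremum is approached by real pulses and is never attained.*

The upper bound follows from (14). Equality would require $R_0\tilde\Psi\propto g_s\propto\varphi_0$. But $R_0$ is an orthogonal polynomial for the weight $|\tilde\Psi|^2$, so it has zeros inside the band. Thus $\varphi_0/R_0$ is not square integrable, and equality is impossible.

To approach the bound, take a monic $R$ with $N$ simple zeros $z_i\in(-1,1)$, placed symmetrically about zero. Let $f=\alpha_i/\delta$ on the intervals $|\omega-z_i|<\delta$, and $f=\varphi_0/R$ elsewhere. Fix the $\alpha_i$ by the $N$ conditions $\int\varphi_0\,\omega^jf\,d\omega=0$, $j<N$.

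As $\delta\to0$, the integrals outside the intervals tend to finite principal values. The matrix of the linear system tends to the invertible matrix $2\varphi_0(z_i)z_i^j$. The $\alpha_i$ are therefore unique and bounded, and $\|Rf-\varphi_0\|^2=O(\delta)$. By uniqueness, $f$ has parity $(-1)^N$, so $i^Nf$ is the spectrum of a real pulse. For this pulse $g=\sqrt{e_0}\,\varphi_0$ is admissible, and (13) gives $\mathscr A\to e_0$.

In the model of [6], the best shape-independent bound is thus $\lambda_0^2$. No bound of order $\lambda_2^s$ holds for all real pulses as $c\to0$.

The situation changes for *transform-limited* pulses, by which we mean $\tilde\Psi=w\ge0$. These have flat spectral phase and peak at the centre of the window. Examples are the sinc pulse and Gaussians with truncated spectra. Real pulses of this kind have even $w$.

*For $N=2$ and every $c$, the supremum of $\mathscr A$ over real transform-limited pulses is the unique root $\mu=\mu_s(c)\in(\lambda_2^s,\lambda_0^s)$ of*

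$$\sum_{n\ \mathrm{even}}\frac{\partial_c\lambda_n^s}{\lambda_n^s-\mu}=0. \tag{16}$$

*It is never attained, and*

$$\mu_s(c)\sim6\lambda_2(c)^s\qquad(c\to0). \tag{17}$$

By (3), Eq. (16) is equivalent to

$$\mathcal S(\mu):=\sum_{n\ \mathrm{even}}\frac{e_n\varphi_n(1)^2}{e_n-\mu}=0. \tag{18}$$

The function $\mathcal S$ increases from $-\infty$ to $+\infty$ on $(e_2,e_0)$, so the root exists and is unique. Equation (18) is the secular equation of an eigenvalue problem with one linear constraint [16], here the vanishing of $g$ at the band edges. From now on $\mu$ denotes the root, and the sums below run over even $n$.

The key observation is that $w\ge0$ forces $g_s$ to vanish inside the band. By parity, $R_s=\omega^2-b$ with $b$ real, so $g_s$ is real and even. It is also analytic and nonzero, and it satisfies $\int g_sw\,d\omega=0$. It must therefore change sign in $(-1,1)$.

Consider any real even $g=\sum_n\sqrt{e_n}\,h_n\varphi_n$ with $\sum_nh_n^2=1$ and a zero in $(-1,1)$. Some $h_n$ with $n\ge2$ is nonzero, because $\varphi_0>0$. Evaluating $g$ at its zero and using (5), we find

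$$\sqrt{e_0}\,|h_0|<\sum_{n\ge2}\sqrt{e_n}\,r_n|h_n| .$$

The Cauchy–Schwarz inequality and (18) then give

$$e_0h_0^2<\sum_{n\ge2}\frac{e_nr_n^2}{\mu-e_n}\;\sum_{n\ge2}(\mu-e_n)h_n^2=\frac{e_0}{e_0-\mu}\sum_{n\ge2}(\mu-e_n)h_n^2 .$$

Rearranging,

$$\|g\|^2=\sum_ne_nh_n^2<\mu . \tag{19}$$

Together with (14), this proves $\mathscr A<\mu$.

To show that $\mu$ cannot be lowered, define the unit vector

$$h_*\propto\sum_n\frac{\sqrt{e_n}\,\varphi_n(1)}{e_n-\mu}\,\varphi_n,\qquad \langle\varphi_0|h_*\rangle>0,$$

and put $g_*=E^{1/2}h_*$. Both $g_*(\pm1)$ and $\|g_*\|^2-\mu$ are proportional to $\mathcal S(\mu)$, so they vanish. By the strict inequality (19), $g_*$ has no zero in $(-1,1)$. It is positive there, since $\langle\varphi_0|g_*\rangle>0$. Hence $w_*=g_*/(1-\omega^2)$ is a bounded, even, nonnegative spectrum.

Let $h_\epsilon$ be the normalization of $h_*-\epsilon\varphi_0$, and let $g_\epsilon=E^{1/2}h_\epsilon$. For small $\epsilon>0$ we have $g_\epsilon(\pm1)<0$ and $\langle g_\epsilon|w_*\rangle>0$. For small $\delta$, we can therefore choose $\alpha>0$, bounded as $\delta\to0$, such that

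$$w=w_*+\frac\alpha\delta\,\mathbf 1_{\{1-\delta<|\omega|<1\}}$$

is orthogonal to $g_\epsilon$. The second condition in (12) holds by parity, so $g_\epsilon$ is admissible for $w$. Moreover, $\|(1-\omega^2)w-g_*\|^2=O(\delta)$. Applying (13) with $R=\omega^2-1$, we get

$$\liminf_{\delta\to0}\mathscr A\ge\frac{\langle g_\epsilon|g_*\rangle^2}{\|g_*\|^2}.$$

The right-hand side tends to $\|g_*\|^2=\mu$ as $\epsilon\to0$, which establishes sharpness.

For (17), fix $m>1$ and evaluate $\mathcal S(me_2)$ as $c\to0$. By the estimates of Sec. II, the terms with $n\ge4$ sum to $O(c^{4s})$. The first two terms give

$$\mathcal S(me_2)\to\frac12-\frac{5}{2(m-1)} .$$

This limit is negative for $m<6$ and positive for $m>6$. Since $\mathcal S$ is increasing, $\mu_s/e_2\to6$, and the proof is complete.

The expectation voiced in [6] is thus correct for transform-limited pulses: in a short window, the second PSWF sets the scale. In that model, (4) and (17) give

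$$\sup\mathscr A\sim6\Big(\frac{8}{2025\pi}\Big)^2c^{10}\approx9.5\times10^{-6}\,c^{10}.$$

The eigenvalue $\lambda_2^s$ itself is not an upper bound for any $c$, because $\mu_s>\lambda_2^s$.

Counting zeros also gives a bound for more pulses. *For every $c$, every $N\ge2$ and every transform-limited shape,*

$$\mathscr A\le\eta_N^s,\qquad \eta_N=\frac{(2c)^{2N+1}}{\pi(2N+1)^2(N!)^2}. \tag{20}$$

Indeed, $g=g_s$ is real, and it changes sign at no fewer than $N$ points $z_i\in(-1,1)$. Otherwise some nonzero polynomial $q$ of degree below $N$ would satisfy $gq\ge0$, contradicting (12). The interpolation remainder formula gives

$$|g(\omega)|\le\frac{\max|g^{(N)}|}{N!}\prod_{i=1}^N|\omega-z_i| .$$

By Sec. II, $g$ is the spectrum of a function of norm $\|K^{-1/2}g\|$ supported in $[-c,c]$. Hence

$$|g^{(N)}|^2\le\frac{c^{2N+1}}{\pi(2N+1)}\,\|K^{-1/2}g\|^2 .$$

Hölder's inequality bounds $\int_{-1}^1\prod_i(\omega-z_i)^2d\omega$ by $2^{2N+1}/(2N+1)$. Therefore $\|g\|^2\le\eta_N\|K^{-1/2}g\|^2$. The last squared norm equals one for $s=1$. For $s=2$ it equals $\langle h|g\rangle\le\|g\|$. In both cases $\|g\|^2\le\eta_N^s$, and (14) proves (20).

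## V. Optimal pulse shapes

A high quality factor need not mean high precision. The pulses approaching (15) have $G_0\to0$ after normalization. According to (10), the absolute precision for two pulses is governed by $G_s$, which we now maximize at $\|\Psi\|=1$.

*For $N=2$ and every $c$,*

$$G_s^{\max}:=\max_\Psi G_s=\min_{b\in\mathbb R}\big\|K^{s/2}(\omega^2-b)\big\|_{\mathrm{op}}^2 . \tag{21}$$

*The maximum is attained by a real pulse, which is a leading right singular vector of the minimizing operator.*

The inequality "$\le$" is immediate from (7). For the converse, we use an argument of the type introduced by Stampfli [17]. The operator norm is convex in $b$ and diverges as $|b|\to\infty$. Let $b$ minimize it, and put $A=E^{1/2}(\omega^2-b)$.

The operator $A$ is compact and preserves the real Hilbert space of real pulses. In that space, let $\mathcal V$ be the finite-dimensional top eigenspace of $A^\dagger A$. The quadratic form $\langle E^{1/2}\tilde\Psi|A\tilde\Psi\rangle$ cannot be definite on $\mathcal V$. If it were, first-order perturbation theory would show that a small change of $b$ lowers the norm. So the form vanishes at some unit vector $\tilde\Psi\in\mathcal V$.

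Put $g=E^{1/2}A\tilde\Psi$. By our choice, $\langle g|\tilde\Psi\rangle=0$. The eigenvalue equation reads $(\omega^2-b)g=\|A\|_{\mathrm{op}}^2\tilde\Psi$. Since $g$ is the spectrum of a real pulse, $|g|^2$ is even, and

$$\langle g|\omega\tilde\Psi\rangle=\|A\|_{\mathrm{op}}^{-2}\int_{-1}^1\omega(\omega^2-b)|g|^2\,d\omega=0 .$$

These two orthogonality relations say that $\omega^2-b$ is the minimizer in (7). Hence $G_s=\|A\tilde\Psi\|^2=\|A\|_{\mathrm{op}}^2$, as claimed.

As $c\to\infty$, $K$ tends strongly to the identity, and $G_s^{\max}$ tends to $\sup_\Psi G_0=\frac14$. In physical units this is the value $\Omega^4/4$ found by Jordan *et al.* [9].

For short windows there is an explicit near-optimal pulse. Let

$$b_0=\int_{-1}^1\omega^2\varphi_0^2\,d\omega,\qquad J=\|(\omega^2-b_0)\varphi_0\|^2,\qquad \tilde\Psi=\frac{(\omega^2-b_0)\varphi_0}{\sqrt J}. \tag{22}$$

The function $g=\sqrt{e_0}\,\varphi_0$ is admissible for this pulse, so $G_s\ge e_0J$. On the other hand, $E\le e_0|\varphi_0\rangle\langle\varphi_0|+e_1$ and $|\omega^2-b_0|\le1$ on the band. Choosing $b=b_0$ in (21), we obtain

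$$\lambda_0^sJ\le G_s^{\max}\le\lambda_0^sJ+\lambda_1^s .$$

As $c\to0$, $J\to\frac15-\frac19=\frac4{45}$ and $\lambda_1/\lambda_0\to0$. The pulse (22) is therefore asymptotically optimal, and

$$G_s^{\max}\sim\frac4{45}\Big(\frac{2c}{\pi}\Big)^s .$$

By contrast, every real transform-limited pulse has $G_s<\mu_sG_0\le\mu_s/4$, which is of order $c^{5s}$. The advantage of (22) grows at least as $c^{-4s}$, that is, as $c^{-8}$ in the model of [6].

The gain arises because the pulse and its first derivative are both orthogonal to the zeroth PSWF. The best-transmitted mode is thus reserved for the second derivative, which carries the information. This is reminiscent of the benefit that zeros of the point spread function bring to direct imaging [18].

## VI. Outlooks

At small separation, the cost of a finite window is now known exactly once the measurement is optimized. For a real transform-limited pair of pulses, the retained precision in the model of [6] is at most of order $c^{10}$. Pulse shaping raises it to order $c^2$, and no shape or measurement improves on that order.

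Apart from the general inequality $F\le\lambda_0^sF_Q$, our precision statements are local and asymptotic. The limit $\tau\to0$ is taken at fixed $c$ and $\Psi$, and the optimal measurement depends on the working point, as in [5]. The separation of exactly balanced pulses has $z'=0$ and lies outside (8).

Two questions remain. The bound (20) has the same power of $c$ as $\lambda_N^s$, but we have not found the sharp analogue of (16) for $N>2$. Also, the pulse (22) relies on accurate suppression of one mode, so its performance under background noise and timing jitter needs a separate analysis.
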